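\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Polynomial rates for support and distribution inference\\ with unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support and the distribution of a signal can be recovered from observations corrupted by additive noise of unknown law, under mild assumptions, when the noise splits into independent blocks. The rates known in this generality are logarithmic. We determine when they become polynomial for ordinary smooth noise. We attach a modulus of dependence to each compactly supported signal. A class defined by a lower bound on this modulus can be estimated at a polynomial rate, in Hausdorff and in Wasserstein distance, if and only if the bound is itself polynomial. One estimator achieves such rates with no further information on the signal or the noise. If the noise has independent coordinates, this covers every smooth positive density on a closed smooth manifold in generic position. For regular signals of intrinsic dimension $d$ and two noise blocks of smoothness $\beta$, we obtain the rate $n^{-1/(4\beta+d)}$ up to logarithmic factors, adaptively in $\beta$. We prove an almost matching lower bound which holds even if the noise is known.
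\end{abstract}

\section{Introduction}

\subsection{Context and aim}

Data recorded in $\R^D$ often come from a set of much smaller dimension, and measurement error moves them away from this set. When the error is additive, its law is known, and its characteristic function decays like a power, deconvolution is possible at polynomial rates. Such a noise is called ordinary smooth. In practice its law is rarely known.

Gassiat, Le Corff and Leh\'ericy \cite{GLL22} discovered that this knowledge can be replaced by independence between two blocks of coordinates of the noise. Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL23} used this fact to estimate the support and the law of a possibly singular signal. For compact supports, their rates are $1/\log n$ up to powers of $\log\log n$, and they are almost optimal when the noise is arbitrary. Their discussion raises two questions. Can one adapt to ordinary smooth noise in this general setting? Can one reach polynomial rates whose exponent depends on the intrinsic dimension of the support? We answer both questions for compactly supported signals.

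\subsection{Previous works: known noise}

The distinction between polynomial rates for ordinary smooth noise and logarithmic rates for supersmooth noise is classical in density deconvolution \cite{Fan91}. For Wasserstein losses and ordinary smooth noise, see \cite{DFM15} in dimension one and \cite{RS23,Scr26} in higher dimension. Manifold estimation under Gaussian noise is studied in \cite{GPVW12}, where the rates are logarithmic. The estimators in these works rely on knowing the noise law, at least up to a scale parameter.

\subsection{Previous works: unknown noise}

Polynomial rates are known in specific submodels. With repeated measurements, Kotlarski's identity gives an explicit inversion formula, which is analysed in \cite{LV98,CK15}. In that model, \cite{CGL24} combines such an estimator with one that is valid for every noise. For a signal on a sphere, \cite{CG23} estimates the radius at an almost parametric rate. In dimension one, \cite{DH16} replaces independence of blocks by symmetry of the error.

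The general estimators of \cite{GLL22,CGL23} use the characteristic function of the data near the origin and then continue it analytically. They do not use the high frequencies that an ordinary smooth noise preserves. To our knowledge, no polynomial rate was known in the general model of \cite{CGL23}.

\subsection{Contribution and main results}

We introduce a modulus $\omega_G$ which quantifies the dependence assumption (Adep) of \cite{GLL22}. Our results are the following.
\begin{itemize}
\item We prove that blind deconvolution is H\"older stable for signals whose modulus decays at most polynomially (Theorem~\ref{th:stab}). One estimator then converges at a polynomial rate for all such signals with standard distribution, and for all ordinary smooth noises (Theorem~\ref{th:up}). The noise may have no moment and no density, and its characteristic function may vanish.
\item We prove a converse. No polynomial rate holds over a class defined by a modulus with faster decay (Theorem~\ref{th:low} and Corollary~\ref{cor:iff}). In particular, the identifiability conditions of \cite{CGL23} do not suffice, even for Laplace-like noise.
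\item For regular signals of dimension $d$, we obtain the rate $n^{-1/(4\beta+d)}$ up to logarithms, for the support and for the distribution (Theorem~\ref{th:sharp}). Knowing the noise does not improve this exponent uniformly in the constants of the class (Theorem~\ref{th:sharplow}). With independent noise coordinates, we obtain an exponent free of the ambient dimension (Corollary~\ref{cor:dim}).
\item We give geometrical conditions for the modulus to be polynomial, and we show that they hold generically (Theorem~\ref{th:geo} and Proposition~\ref{pr:gen}).
\end{itemize}
The results are statistical. We make no claim about computational cost.

\subsection{Organisation of the paper}

Section~\ref{s:stab} presents the model and the stability theorem. Section~\ref{s:gen} characterizes polynomial rates, and Section~\ref{s:sharp} studies the exponent. Geometrical conditions are in Section~\ref{s:geo}, and open questions in Section~\ref{s:disc}. The proofs are in Appendix~\ref{s:proofs}.

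\subsection{Notations}

We write $\|\cdot\|$ for Euclidean and Hilbert norms, and $B(x,r)$ for closed balls. Cubes have sides parallel to the axes. A measure $G$ has support $\M_G$ and Fourier transform $\Phi_G(t)=\int e^{it\cdot x}dG(x)$. For a test function we write $f(x)=\int e^{it\cdot x}\tilde f(t)\,dt$. The empirical measure of the sample is $P_n$. The constants $C,c>0$ may change from line to line. A compactly supported law $G$ is \emph{standard of dimension $d$} if $G(B(x,r))\ge cr^d$ for all $x\in\M_G$ and $r\le1$. Its support is then covered by $Cr^{-d}$ balls of radius $r$.

\section{The stability Theorem and estimation procedures}\label{s:stab}

\subsection{Setting}

We observe $n$ independent copies of
\[
Y=X+\varepsilon\in\R^D .
\]
The signal $X$ has a compactly supported law $G$ and is independent of $\varepsilon$. The coordinates are split into $m\ge2$ known blocks of sizes $d_1,\dots,d_m$. We write $x^{(j)}$ for the $j$-th block of $x$, and $x^{(-j)}$ for all its other coordinates. The law $Q$ of $\varepsilon$ is a \emph{product law}, meaning that the $\varepsilon^{(j)}$ are independent. Their characteristic functions are denoted $q_j$. The model of \cite{CGL23} is the case $m=2$.

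A translation can be moved from the signal to the noise, so the losses are
\[
H(\M,\M')=\inf_{v}d_H(\M,\M'+v),\qquad W(G,G')=\inf_vW_1(G,G'*\delta_v),
\]
where $d_H$ and $W_1$ are the Hausdorff and Wasserstein distances.

For $\beta\ge0$ and $L\ge1$, let $\Nc(\beta,L)$ be the set of product laws such that, for each $j$, the inequality
\begin{equation}\label{eq:os}
|q_j(t)|\ge L^{-1}(1+\|t\|)^{-\beta}
\end{equation}
holds on a subset of measure at least $1/L$ of every unit cube of $\R^{d_j}$. These classes contain Laplace and gamma noises, uniform noises on cubes or balls, and finitely supported noises.

\subsection{Stability Theorem}

Given a block $j$, write $\Phi_G(z,s)$ with $z\in\C^{d_j}$ in block $j$ and $s$ in the other coordinates. For $m=2$, assumption (Adep) of \cite{GLL22} requires that $\Phi_G(z,\cdot)$ is never the null function. For real $s$ we always have
\[
|\Phi_G(z,s)|\le\Gamma_G(z):=\max_{x\in\M_G}|e^{iz\cdot x^{(j)}}| .
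\]
We measure how close one can get to this bound. Let $u\in\R^{d_j}$ be a unit vector and $\zeta\in\C$. Call $\omega\in(0,1]$ \emph{admissible} at $(j,u,\zeta)$ if there is a real $s$ such that
\[
\|s\|\le1/\omega\quad\text{and}\quad|\Phi_G(\zeta u,s)|\ge\omega\,\Gamma_G(\zeta u).
\]
The \emph{modulus of dependence} $\omega_G(T)$ is the supremum of the $\omega$ that are admissible for all $j$, all $u$ and all $|\zeta|\le T$. It is zero if there is none. By compactness, (Adep) implies $\omega_G(T)>0$ for every $T$. We say that $G$ has \emph{polynomial modulus} if, for some $\gamma$, $\omega_G(T)\ge T^{-\gamma}$ for all $T\ge2$.

Laws of observations are compared through
\[
\|P-P'\|_w^2=\int|\Phi_P-\Phi_{P'}|^2\,w(t)\,dt,\qquad w(t)=\prod_k\frac1{\pi(1+t_k^2)} .
\]

\begin{theorem}\label{th:stab}
For all $\gamma,\beta,L$ there exist $C,b>0$ with the following property. Let $G,G'$ be supported in $B(0,L)$, with $\min(\omega_G(T),\omega_{G'}(T))\ge T^{-\gamma}$ for $T\ge2$. Let $Q\in\Nc(\beta,L)$, and let $Q'$ be any product law. Then
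\[
W(G,G')\le C\,\|G*Q-G'*Q'\|_w^{\,b}.
\]
\end{theorem}

Section~\ref{p:stab} contains the proof. No smoothness is assumed for $Q'$, and this is what makes adaptation to the noise automatic.

\subsection{Overview of the estimation procedures}

Both of our estimators return the simplest model that fits the data. The work is therefore to compare two models $(G,Q)$ and $(G',Q')$ whose observations have almost the same law.

The ratio $q_j/q_j'$ is only defined at real frequencies. It is also, approximately, the proportionality factor between two entire vector-valued functions built from $\Phi_G$ and $\Phi_{G'}$. If both moduli are polynomial, this factor has an almost holomorphic logarithm on a large disc. We deduce that it is almost a pure exponential, which corresponds to a translation. This makes the identifiability argument of \cite{GLL22} quantitative. To eliminate the noise we use $2\times2$ minors, as in the cross-relation method for multichannel identification \cite{XLTK95}.

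For the sharp exponent, only logarithmic losses can be afforded. We use thin slices of the support through its extreme points, much as anchors are used in nonnegative matrix factorization \cite{DS03}. They show that $q_j/q'_j$ and its inverse are both close to Fourier transforms of distributions with very small support. A harmonic measure argument, in the spirit of Titchmarsh's theorem on supports, then shows that the ratio is almost constant.

\section{Estimation of the support and of the distribution}\label{s:gen}

\subsection{Upper bound}

For an integer $k\ge1$ and a function $\omega$ on $[2,\infty)$, let $\G(k,\omega)$ be the set of laws $G$ supported in $B(0,k)$ such that
\[
\omega_G(T)\ge\omega(T)\quad(T\ge2),\qquad G(B(x,r))\ge r^k\quad(x\in\M_G,\ r\le1/2).
\]
Write $\G(k)$ when $\omega(T)=T^{-k}$. The classes $\G(k)$ increase with $k$. Their union is the set of standard laws with polynomial modulus.

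Let $\widehat k$ be the smallest $k\le\log n$ for which some $G'\in\G(k)$ and some product law $Q'$ satisfy
\[
\|G'*Q'-P_n\|_w<n^{-1/4}.
\]
Let $\widehat G$ be such a $G'$, or $\delta_0$ if there is none. Here and below, candidates are taken from fixed countable dense sets, so that the estimators are measurable.

\begin{theorem}\label{th:up}
For all $k,\beta,L$ there exist $C,b>0$ such that, for all $n$,
\[
\sup_{G\in\G(k),\ Q\in\Nc(\beta,L)}\E\big[H(\M_G,\M_{\widehat G})+W(G,\widehat G)\big]\le Cn^{-b}.
\]
\end{theorem}

This is proved in Section~\ref{p:up}. The estimator depends on none of $k,\beta,L$.

\subsection{Lower bound}

For a product law $Q_0$, let $\Nc[Q_0]$ be the set of product laws with $|\Phi_{Q_0}|/3\le|\Phi_Q|\le|\Phi_{Q_0}|$. Over this class, the size of the characteristic function of the noise is known up to a factor $3$.

\begin{theorem}\label{th:low}
There exist $k_0,\gamma_0,c>0$, depending only on $D$, such that the following holds. Let $k\ge k_0$, and let $\omega$ be positive and nonincreasing with $\omega(T)\le T^{-\gamma_0}$. Let $T_n\ge2$ satisfy $\omega(T_n)\le(2n)^{-4}$. Then, for every product law $Q_0$, the minimax risks over $\G(k,\omega)\times\Nc[Q_0]$ for the losses $H$ and $W$ are at least $c/T_n$.
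\end{theorem}

\begin{corollary}\label{cor:iff}
Let $k$ and $\omega$ be as in Theorem~\ref{th:low}, and let $Q_0\in\Nc(\beta,L)$. For either loss, the minimax risk over $\G(k,\omega)\times\Nc[Q_0]$ is $O(n^{-b})$ for some $b>0$ if and only if, for some $\gamma$, $\omega(T)\ge T^{-\gamma}$ for all $T\ge2$.
\end{corollary}

Both statements are proved in Section~\ref{p:low}.

\begin{remark}
The proof uses a segment and a union of two segments. For $m=2$, both have slices reduced to a point in each block direction. They therefore satisfy the geometrical conditions of \cite[Section 5]{CGL23}, and (Adep). Taking $\omega(T)=\min(T^{-\gamma_0},e^{-T})$ shows that these conditions are compatible with a risk of at least $c/\log n$ under ordinary smooth noise.
\end{remark}

\section{Rates depending on the intrinsic dimension}\label{s:sharp}

\subsection{Upper bound}

We use the following condition, for $\alpha\in(0,1]$.
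\begin{description}
\item[(Hext)$_{\alpha,L}$] For every block $j$ and every unit vector $u\in\R^{d_j}$, there is a maximizer $y$ of $x\mapsto u\cdot x^{(j)}$ on $\M_G$ such that
\[
\|x^{(j)}-y^{(j)}\|\le L\|x^{(-j)}-y^{(-j)}\|^\alpha\quad\text{for all }x\in\M_G.
\]
\end{description}
This is a quantitative form of conditions (H1) and (H2) of \cite{CGL23}, imposed at extreme points.

In this section $m=2$. For $d\ge1$, let $\Rc(d,L)$ be the set of laws $G$ supported in $B(0,L)$ that satisfy (Hext)$_{1,L}$ and, for all $r\le1$,
\[
G(B(x,r))\ge r^d/L\quad(x\in\M_G),\qquad G\big(x^{(j)}\in B(y,r)\big)\le Lr^d\quad(y\in\R^{d_j},\ j=1,2).
\]
For example, take a density bounded above and below on a compact smooth $d$-dimensional submanifold. It belongs to $\Rc(d,L)$ for some $L$ if both block projections are embeddings. By Whitney's argument, this holds after almost every linear change of coordinates when $2d<\min(d_1,d_2)$. The class itself requires no smoothness.

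Let $\Qc(\beta,L)$ be the set of product laws with $\E\|\varepsilon\|\le L$ that satisfy \eqref{eq:os} for all $t$.

Let $\|f\|_{h,K}$ be the norm of $f(h\,\cdot)$ in the Sobolev space $H^K$. Set
\[
\Delta_h(P,P')=\sup\Big\{\Big|\int f_1\otimes f_2\;d(P-P')\Big|:\ f_j\text{ real},\ \|f_j\|_{h,D}\le1\Big\},
\]
where $f_1\otimes f_2(y)=f_1(y^{(1)})f_2(y^{(2)})$. Say that a law $P$ \emph{fits} if
\begin{equation}\label{eq:fit}
\Delta_h(P,P_n)<(\log n)\sqrt{h^d/n}\qquad\text{for all dyadic }h\in[(\log n/n)^{1/d},1].
\end{equation}
Take the smallest multiple $\beta'$ of $1/\log n$ in $[0,\log n]$ such that $G'*Q'$ fits for some $G'\in\Rc(d,L)$ and $Q'\in\Qc(\beta',L)$. Let $\widetilde G$ be such a $G'$, or $\delta_0$ if there is none.

\begin{theorem}\label{th:sharp}
There is $\kappa$ depending only on $D$ such that, for all $d,L\ge1$ and $\beta\ge0$, there is $C$ with
\[
\sup_{G\in\Rc(d,L),\ Q\in\Qc(\beta,L)}\E\,H(\M_G,\M_{\widetilde G})\le C(\log n)^\kappa\,n^{-1/(4\beta+d)}\qquad(n\ge3).
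\]
If $4\beta+d\ge2$, the same bound holds for $\E\,W(G,\widetilde G)$.
\end{theorem}

The proof occupies Section~\ref{p:sharp}.

\begin{remark}
\begin{itemize}
\item The full characteristic function of the noise may decay like $\|t\|^{-2\beta}$. The denominator $4\beta+d$ is thus twice the degree of ill-posedness plus the intrinsic dimension. For $\beta=0$ we recover the noiseless rate $n^{-1/d}$ for the support, up to logarithms.
\item The estimator uses $d$ and $L$, but not $\beta$. An integer $d$ need not be known. Indeed, comparing masses of small balls shows that the classes $\Rc(d,L)$, $d=1,\dots,D$, are at positive $W$-distance from each other. By Theorem~\ref{th:geo}(i) and the proof of Theorem~\ref{th:up}, the class nearest to $\widehat G$ is the right one with probability $1-O(1/n)$.
\end{itemize}
\end{remark}

If all coordinates of the noise are independent, $\beta$ grows with the size of the blocks. This can be avoided by using few coordinates at a time.

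\begin{corollary}\label{cor:dim}
Assume that the coordinates of $\varepsilon$ are independent and integrable, with characteristic functions at least $c(1+|t|)^{-\beta_0}$ in modulus. Let $G$ have a density bounded above and below on a compact smooth $d$-dimensional submanifold. Assume that the projections on two given disjoint sets of $2d+1$ coordinates are embeddings of it. Then an estimator using only $d$ and a large enough constant $L$ has $H$-risk
\[
O\big((\log n)^{\kappa}\,n^{-1/(8(d+1)\beta_0+d)}\big),
\]
where $\kappa$ depends only on $d$.
\end{corollary}

See Section~\ref{p:dim} for the proof.

\subsection{Lower bound}

\begin{theorem}\label{th:sharplow}
Let $1\le d\le\min(d_1,d_2)$ be an integer, $\beta>\max(d_1,d_2)/2$ and $\delta>0$. There exist $L_0,c>0$ such that, for $L\ge L_0$ and $n$ large, there is a law $Q\in\Qc(\beta,L)$ with
\[
\inf_{\widehat\M}\sup_{G\in\Rc(d,L)}\E_{(G*Q)^{\otimes n}}H(\M_G,\widehat\M)\ge c\,n^{-\frac1{4\beta+d}-\delta}.
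\]
The same bound holds for the estimation of $G$ in the loss $W$.
\end{theorem}

The proof is in Section~\ref{p:sharplow}. The estimators in this bound may use $Q$. The condition on $\beta$ is the usual one for the noise to be able to have a square integrable density.

\section{Sufficient geometrical conditions for a polynomial modulus}\label{s:geo}

We return to general $m$.

\begin{theorem}\label{th:geo}
The law $G$ has polynomial modulus in each of the following cases.
\begin{enumerate}
\item[(i)] $G$ is standard of dimension $d$ and satisfies (Hext)$_{\alpha,L}$. In this case $\omega_G(T)\ge cT^{-(d+1)/\alpha}$.
\item[(ii)] $\M_G$ is a compact $C^\infty$ submanifold without boundary, or a compact domain with $C^\infty$ boundary. The law $G$ has a positive $C^\infty$ density on it. Each function $x\mapsto u\cdot x^{(j)}$, $\|u\|=1$, has a unique maximizer on $\M_G$, which is nondegenerate (on the boundary, in the case of a domain).
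\end{enumerate}
\end{theorem}

For any choice of blocks, case (ii) covers balls and spheres, and more generally smooth convex bodies with positive curvature and their boundaries. Both conditions are generic in the following sense.

\begin{proposition}\label{pr:gen}
\begin{enumerate}
\item[(a)] Assume that all blocks have size one. Any positive $C^\infty$ density on a manifold or domain of the type in (ii) satisfies (ii) after almost every rotation.
\item[(b)] Let $X$ be standard of dimension $d$. Assume that each block satisfies $2d<D-d_j$, or else $d_j=1$ and $d<D-1$. Then $AX$ satisfies (i) for almost every $D\times D$ matrix $A$.
\end{enumerate}
\end{proposition}

The proofs are in Section~\ref{p:geo}. Part (b) adapts the H\"older embedding arguments of \cite{HK99} and their pointwise version in \cite{BGS23}.

\section{Discussion and further work}\label{s:disc}

Under ordinary smooth noise, a quantitative form of the identifiability assumption decides between polynomial and slower rates. For regular signals, the exponent is the one available with known noise.

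Several questions remain. We have not optimized the exponent $b$ of Theorem~\ref{th:up}, and the best exponent for spheres or convex bodies is open. For a fixed $L$, Theorems~\ref{th:sharp} and~\ref{th:sharplow} leave a factor $n^\delta$, where $\delta\to0$ as $L\to\infty$. The class $\Qc(\beta,L)$ only bounds the characteristic function from below, and the least favourable noise depends on $n$. Faster rates may hold for a given noise or for smoother supports. Finally, we have not treated unbounded signals, and an efficient algorithm is still missing.

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Two lemmas}

The first lemma is a classical form of propagation of smallness.

\begin{lemma}\label{l:prop}
For $k\ge1$ and $p\in(0,1]$ there is $\theta\in(0,1)$ with the following property. Let $f$ be holomorphic, with values in a Hilbert space, near the closed polydisc of radius $4r$ centred at $t_0\in\R^k$. Assume that $\|f\|\le M$ there, and that $\|f\|\le\delta\le M$ on a fraction $p$ of $t_0+[-r,r]^k$. Then $\|f\|\le\delta^\theta M^{1-\theta}$ on the polydisc of radius $r$.
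\end{lemma}

\begin{proof}
Take $r=1$ and $t_0=0$. Let $v\le0$ be subharmonic near the closed disc of radius $4$. The Poisson kernel of the upper half-disc is bounded below when the pole is on the arc $\{|\zeta|=2,\ \Im\zeta\ge1\}$ and the boundary point is in $[-1,1]$. Hence $v\le c\int_{-1}^1v$ on this arc. Poisson's inequality in the disc of radius $2$ gives the same bound on the unit disc, with a smaller $c$. Apply this to $\log(\|f\|/M)$, one variable at a time.
\end{proof}

The second lemma converts a thin slice into a bound on the modulus.

\begin{lemma}\label{l:slice}
Let $T\ge2$, $r\le1$ and $y\in\M_G$. Assume that, for $x\in\M_G$,
\[
\|x^{(-j)}-y^{(-j)}\|\le r\ \Longrightarrow\ \|x^{(j)}-y^{(j)}\|\le\frac1{2T}.
\]
Let $\|u\|=1$, $|\zeta|\le T$ and $\lambda=G(B(y,r/2))\,|e^{i\zeta u\cdot y^{(j)}}|/\Gamma_G(\zeta u)$. Then $c\lambda r$ is admissible at $(j,u,\zeta)$, where $c$ depends only on $D$.
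\end{lemma}

\begin{proof}
Let $\phi_0$ be smooth with values in $[0,1]$, equal to $1$ on $B(0,1/2)$ and to $0$ outside $B(0,1)$. Set
\[
I=\int e^{i\zeta u\cdot x^{(j)}}\phi_0\Big(\frac{x^{(-j)}-y^{(-j)}}r\Big)dG(x)=\int\tilde\phi_0(s)\,e^{-is\cdot y^{(-j)}/r}\,\Phi_G(\zeta u,s/r)\,ds .
\]
In the first integral, $|e^{i\zeta u\cdot(x-y)^{(j)}}-1|\le e^{1/2}-1<2/3$. Thus $|I|\ge\lambda\Gamma_G(\zeta u)/3$. In the second, the region $\|s\|>C/\lambda$ contributes at most half of this bound. So $|\Phi_G(\zeta u,s/r)|\ge c\lambda\Gamma_G(\zeta u)$ for some $\|s\|\le C/\lambda$.
\end{proof}

Replacing $(\zeta,u)$ by $(-\zeta,-u)$, we may always assume $\Im\zeta\le0$. If $y$ maximizes $u\cdot x^{(j)}$, we then have $\lambda=G(B(y,r/2))$.

\subsection{Proof of Theorem~\ref{th:stab}}\label{p:stab}

We may assume $\gamma\ge1$. Since $W\le2L$, it suffices to find $N$, $T_0$ and $c$ such that, for $T\ge T_0$,
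\[
\|G*Q-G'*Q'\|_w\le T^{-N}\ \Longrightarrow\ W(G,G')\le T^{-c}.
\]
The constants $C,c$ do not depend on $N$ or $T$. We take $N$ large, and then $T_0$ large. A quantity is \emph{negligible} if it is at most $T^{C-cN}$. A set is \emph{thick} in a ball if it meets every unit cube centred in that ball in measure at least $c$. Products of thick sets are thick, and removing a set of negligible measure preserves thickness.

Fix a block $j$, and let $q_{-j}$ be the characteristic function of $\varepsilon^{(-j)}$. Define two entire functions on $\C^{d_j}$, with values in $L^2(\R^{D-d_j},w)$, by
\[
F(z)=\Phi_G(z,\cdot)\,q_{-j},\qquad F'(z)=\Phi_{G'}(z,\cdot)\,q'_{-j}.
\]
Primes always refer to the second model. We have $\|F\|\le\Gamma_G$, $\|F'\|\le\Gamma_{G'}$, and
\begin{equation}\label{eq:hyp}
\int\|q_j(t)F(t)-q_j'(t)F'(t)\|^2\,w(t)\,dt\le T^{-2N}.
\end{equation}

\paragraph{Step 1: lower bounds on $F$ and $F'$.}
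Let $R\ge2$ and $|\zeta|\le R$. Let $f$ be a function with $|f|\ge\lambda$ on a set that is thick in $B(0,2R^\gamma)$. We claim that
\begin{equation}\label{eq:claim}
\|\Phi_G(\zeta u,\cdot)f\|\ge\lambda R^{-C}\,\Gamma_G(\zeta u),
\end{equation}
and likewise for $G'$. Indeed, the entire function $\Phi_G(\zeta u,\cdot)/\Gamma_G(\zeta u)$ has modulus at least $R^{-\gamma}/2$ at some $s_0\in B(0,2R^\gamma)$. It is bounded by $C$ on the polydisc of radius $2$ around $s_0$. By Lemma~\ref{l:prop}, its modulus exceeds $R^{-C}$ on the unit cube centred at $s_0$, outside a set of at most half the measure guaranteed by thickness. Since $w\ge R^{-C}$ on that cube, the claim follows.

With $f=q_{-j}$ and $R=3T^\gamma$, we get $\|F(\zeta u)\|\ge T^{-C}\Gamma_G(\zeta u)$ for $|\zeta|\le3T^\gamma$. Let $S_j$ be the set of $t\in B(0,3T^\gamma)$ where \eqref{eq:os} holds and $\|q_jF-q_j'F'\|\le T^{-N/2}$. By \eqref{eq:hyp} and Markov's inequality, $S_j$ is thick in $B(0,2T^\gamma)$. On $S_j$,
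\[
|q_j'|\ge\|q_j'F'\|\ge|q_j|\,\|F\|-T^{-N/2}\ge T^{-C}.
\]
This is true for every block. We may therefore apply \eqref{eq:claim} to $G'$ with $f=q'_{-j}$ and $R=T$. In summary,
\begin{equation}\label{eq:two}
T^{-C}\le\frac{\|F(\zeta u)\|}{\Gamma_G(\zeta u)}\le1,\qquad T^{-C}\le\frac{\|F'(\zeta u)\|}{\Gamma_{G'}(\zeta u)}\le1\qquad(|\zeta|\le T).
\end{equation}

\paragraph{Step 2: $F$ and $F'$ are almost proportional.}
Let $V=F\wedge F'=(F\otimes F'-F'\otimes F)/\sqrt2$. This is an entire function, and
\[
\|V\|^2=\|F\|^2\|F'\|^2-|\langle F',F\rangle|^2,\qquad q_jV=(q_jF-q_j'F')\wedge F' .
\]
So $V$ is negligible on $S_j$. By Lemma~\ref{l:prop}, it is negligible on the whole real ball $B(0,2T)$.

Fix $u$. In each of the half-planes $\pm\Im\zeta\ge0$, the functions $\Gamma_G(\zeta u)$ and $\Gamma_{G'}(\zeta u)$ are moduli of exponentials. Hence $\log(\|V\|/\Gamma_G\Gamma_{G'})(\zeta u)$ is subharmonic and nonpositive there. In a half-disc of radius $2T$, the diameter has harmonic measure at least $c$ from any point with $|\zeta|\le T$. It follows that
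\begin{equation}\label{eq:V}
\|V(\zeta u)\|\big/\big(\Gamma_G(\zeta u)\Gamma_{G'}(\zeta u)\big)\ \text{ is negligible for }|\zeta|\le T.
\end{equation}

\paragraph{Step 3: the proportionality factor is almost an exponential.}
Set $a_j=\langle F',F\rangle/\|F\|^2$, the inner product being linear in its first argument. Then $\|F'-a_jF\|=\|V\|/\|F\|$. By \eqref{eq:two} and \eqref{eq:V}, at the points $\zeta u$ with $|\zeta|\le T$,
\[
\frac{\|F'\|}{2\|F\|}\le|a_j|\le\frac{\|F'\|}{\|F\|}.
\]
Let $g$ be a logarithm of $a_j$, continued from $0$ along rays. Write $\dot F=\partial_\zeta F(\zeta u)$, so that $\|\dot F\|\le L\Gamma_G$. Differentiation gives
\[
\partial_{\bar\zeta}\,g(\zeta u)=\frac{\langle F'-a_jF,\dot F\rangle}{a_j\|F\|^2},\qquad
|\partial_{\bar\zeta}\,g(\zeta u)|\le\frac{2L\,\Gamma_G\|V\|}{\|F\|^2\|F'\|}.
\]
The last quantity is negligible. By the Cauchy--Pompeiu formula, there is a holomorphic $g_u$ on the disc $|\zeta|<T$, continuous on its closure, such that $g(\zeta u)-g_u(\zeta)$ is negligible.

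Let $[\mu-l,\mu+l]$ be the smallest interval containing $u\cdot x^{(j)}$ for $x\in\M_G$. Then $\log\Gamma_G(\zeta u)=-\mu\Im\zeta+l|\Im\zeta|$. Define $\mu',l'$ in the same way, and put $\mu_u=\mu'-\mu$. By \eqref{eq:two},
\[
\Re\big(g_u(\zeta)-i\mu_u\zeta\big)=(l'-l)|\Im\zeta|+O(\log T)\qquad(|\zeta|\le T).
\]
The left side is harmonic. The mean value property on $|\zeta|=T$ gives $|l'-l|\,T=O(\log T)$. The left side is therefore $O(\log T)$ on the whole disc. So the derivative of $g_u(\zeta)-i\mu_u\zeta$ is $O(T^{-1}\log T)$ for $|\zeta|\le T/2$. For $0\le r\le T/2$ we obtain
\begin{equation}\label{eq:ray}
|g(ru)-g(0)-i\mu_ur|\le CrT^{-1}\log T+T^{C-cN}.
\end{equation}

We next show that $\mu_u$ is almost linear in $u$. By \eqref{eq:two}, the second derivatives of $g$ on the real ball $B(0,T)$ are at most $T^C$. Use \eqref{eq:ray} with $r=T^{-C'}$, where $C'$ is large but independent of $N$. This gives $|u\cdot\nabla g(0)-i\mu_u|\le CT^{-1}\log T$ for all $u$. Let $v_j=\Im\nabla g(0)$, which is bounded because $|\mu_u|\le2L$. Then \eqref{eq:ray} yields
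\begin{equation}\label{eq:exp}
a_j(t)=a_j(0)\,e^{iv_j\cdot t}\big(1+O(T^{-1/3})\big)\qquad(t\in\R^{d_j},\ \|t\|\le2\sqrt T).
\end{equation}

\paragraph{Step 4: conclusion.}
We have $(q_j-q_j'a_j)F=(q_jF-q_j'F')+q_j'(F'-a_jF)$. Hence $q_j/q_j'-a_j$ is negligible on $S_j\cap B(0,T)$. By Markov's inequality, $|\Phi_G\Phi_Q-\Phi_{G'}\Phi_{Q'}|\le T^{-N/2}$ on $B(0,T)\subset\R^D$, outside a set of negligible measure. On $\prod_jS_j$ we may divide by $\Phi_{Q'}$. So $\Phi_{G'}-\Phi_G\prod_ja_j$ is negligible on a set that is thick in $B(0,\sqrt T)$.

Put $\lambda=\prod_ja_j(0)$ and $v=(v_1,\dots,v_m)$. By \eqref{eq:exp} and Lemma~\ref{l:prop},
\[
|\Phi_{G'}(t)-\lambda e^{iv\cdot t}\Phi_G(t)|\le(1+|\lambda|)\,T^{-c}\qquad\text{for all }\|t\|\le\sqrt T.
\]
The value $t=0$ gives $|\lambda-1|\le CT^{-c}$, so we may replace $\lambda$ by $1$. Convolve $G'$ and $G*\delta_v$ with a smooth density supported in $B(0,r)$, obtained by scaling a fixed one. All supports are bounded, so Cauchy--Schwarz and Plancherel give
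\[
W_1(G',G*\delta_v)\le Cr+Cr^{-D/2}\big(T^{-c}+(r\sqrt T)^{-1}\big).
\]
Take $r=T^{-c'}$ with $c'$ small. \qed

\subsection{Proof of Theorem~\ref{th:up}}\label{p:up}

The difference $\Phi_{P_n}-\Phi_{G*Q}$ is an average of $n$ independent centred vectors of norm at most $2$ in $L^2(w)$. Thus $\E\|P_n-G*Q\|_w^4\le C/n^2$, and $\|P_n-G*Q\|_w<n^{-1/4}$ with probability at least $1-C/n$. On this event, and for $\log n\ge k$, we have $\widehat k\le k$ and so $\widehat G\in\G(k)$. Theorem~\ref{th:stab} gives $W(G,\widehat G)\le Cn^{-b/4}$.

Suppose that, after a translation, a point of one support is at distance more than $2r$ from the other, with $r\le1/2$. Then a mass at least $r^k$ must move by at least $r$. Hence $H\le CW^{1/(k+1)}$ on this event. Outside it, both losses are at most $k+\log n$. \qed

\subsection{Proofs of Theorem~\ref{th:low} and Corollary~\ref{cor:iff}}\label{p:low}

Put $\sigma=1/(4T_n)$ and $\eta=1/(2n)$. We work in the plane spanned by the first coordinates of blocks $1$ and $2$. Let $G$ be uniform on $\{(x,x):0\le x\le1\}$. Let $G'$ be the mixture, with weights $2/3$ and $1/3$, of the uniform laws on
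\[
\{(x,x):-\eta\le x\le1\}\quad\text{and}\quad\{(x+\sigma,x):0\le x\le1+\eta\}.
\]
Let $\pi=\frac23\delta_0+\frac13\delta_{(\sigma,0)}$, $Q=Q_0*\pi$ and $Q'=Q_0$. Both noises are in $\Nc[Q_0]$. The total variation distance between $G*\pi$ and $G'$ is at most $\eta$. The distance between the laws of the two samples is thus at most $1/2$.

The function $x_1-x_2$ vanishes on $\M_G$. Under $G'$ it equals $0$ or $\sigma$, with probabilities $2/3$ and $1/3$. So both losses between $G$ and $G'$ are at least $c\sigma$. Le Cam's two-point bound \cite{Yu97} gives the result, once we know that $G,G'\in\G(k,\omega)$.

Both laws are standard of dimension $1$, uniformly in $\sigma$ and $\eta$. On $\M_{G'}$, each function $u\cdot x^{(j)}$ is maximal at $y=(-\eta,-\eta)$ or at $y=(1+\eta+\sigma,1+\eta)$. For these $y$ and any $x\in\M_{G'}$, the numbers $|x_1-y_1|$ and $|x_2-y_2|$ differ by at most $\sigma$. They are equal if one of them is less than $\eta$. Lemma~\ref{l:slice} therefore applies with $r=1/(4T)$ when $T\le T_n$, and with $r=\eta/(2T)$ for all $T$. This gives
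\[
\omega_{G'}(T)\ge c_0T^{-2}\quad(T\le T_n),\qquad\omega_{G'}(T)\ge c_0\eta^2T^{-2}\quad(T\ge T_n).
\]
In the same way, $\omega_G(T)\ge c_0T^{-2}$ for all $T$, with $c_0\le1$. Choose $\gamma_0$ so that $T^{-\gamma_0}\le c_0^2T^{-4}$ for $T\ge2$. Then $\omega(T)\le c_0T^{-2}$ always. For $T\ge T_n$ we also have $\omega(T)\le\omega(T_n)^{1/2}\omega(T)^{1/2}\le c_0\eta^2T^{-2}$. The theorem follows.

In the corollary, sufficiency follows from Theorem~\ref{th:up}, because $\Nc[Q_0]\subset\Nc(\beta,3L)$. Conversely, assume that the risk is $O(n^{-b})$. Then $\omega(T)\le(2n)^{-4}$ forces $T\ge cn^b$. Hence $\omega(T)\ge cT^{-4/b}$ for large $T$. Since $\omega$ is positive and nonincreasing, a bound $T^{-\gamma}$ holds for all $T\ge2$. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}\label{p:sharp}

Write $\Lambda=\log n$, and take $n$ large. Partition each $\R^{d_j}$ into cells of side $h$. The Sobolev embedding gives $\sum_{\text{cells}}\sup f^2\le C\|f\|_{h,D}^2$. If $G\in\Rc(d,L)$, then the block marginals of $P=G$, and of $P=G*Q$, give mass at most $Ch^d$ to each cell. For such $P$,
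\begin{equation}\label{eq:schur}
\int f_j^2\,dP\le Ch^d\|f_j\|_{h,D}^2,\qquad\Big|\int f_1\otimes f_2\,dP\Big|\le Ch^d\|f_1\|_{h,D}\|f_2\|_{h,D}.
\end{equation}

\begin{lemma}\label{l:conc}
For $G\in\Rc(d,L)$ and any $Q$, the law $G*Q$ fits with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Fix $h$ as in \eqref{eq:fit}, and let $x=\Lambda\sqrt{nh^d}/2$. The test functions $f_1\otimes f_2$ have variance at most $Ch^d\le x^2/(8n)$. By symmetrization \cite[Lemma 2.3.7]{VW96},
\[
\mathbb P\big(n\Delta_h(G*Q,P_n)>x\big)\le4\,\mathbb P\Big(\Big\|\sum_l\xi_lB_l\Big\|_{\rm op}>x/4\Big).
\]
Here the $\xi_l$ are independent signs, $B_l=k_l^{(1)}\otimes k_l^{(2)}$, and $k_l^{(j)}$ represents evaluation at $Y_l^{(j)}$ for the norm $\|\cdot\|_{h,D}$. These vectors have norm at most $C$.

For each $l$ and $j$, condition on $Y_l$ and apply Chernoff's bound to the number of other points in the cell of $Y_l^{(j)}$. Since $nh^d\ge\Lambda$, all cells contain at most $Cnh^d$ points with probability at least $1-n^{-2}$. On this event $\sum_lf(Y_l^{(j)})^2\le Cnh^d\|f\|^2_{h,D}$, so
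\[
\sigma^2:=\max\Big(\Big\|\sum_l B_lB_l^*\Big\|_{\rm op},\Big\|\sum_l B_l^*B_l\Big\|_{\rm op}\Big)\le Cnh^d .
\]
Given the sample, the $B_l$ act between spaces of dimension at most $n$. By \cite[Theorem 4.1.1]{Tr15}, the norm of their Rademacher series exceeds $y$ with probability at most $2ne^{-y^2/(2\sigma^2)}$. For $y=x/4$ this is at most $2ne^{-c\Lambda^2}$. Sum over the $O(\Lambda)$ values of $h$.
\end{proof}

Round $\beta$ up to a multiple of $1/\Lambda$. This changes the rate by a bounded factor, and all constants below are uniform for bounded $\beta$. On the event of Lemma~\ref{l:conc}, the selected pair $(G',Q')$ belongs to $\Rc(d,L)\times\Qc(\beta,L)$, and
\begin{equation}\label{eq:close}
\Delta_h(G*Q,G'*Q')\le2\Lambda\sqrt{h^d/n}
\end{equation}
at all the scales in \eqref{eq:fit}. Outside this event the losses are at most $2L$. The rest of the proof is deterministic.

\paragraph{Parameters.}
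Let $\theta$ be given by Lemma~\ref{l:prop} for $p=1/4$, in both dimensions $d_1$ and $d_2$. Let $J$ be the smallest integer with $(1-\theta)^J(2\Lambda)^2\le1$. Set
\[
\tau=4^{-J}\Lambda^{-2},\qquad\eta=\Lambda^{-2}\tau^{D/2},\qquad\eta_h=2\Lambda\,n^{-1/2}h^{-2\beta-d/2}.
\]
Let $h_*$ be the smallest dyadic number with $\eta_{h_*}\le\eta$, and let $\bar h=h_*/\tau$. Since $J=O(\log\Lambda)$,
\[
\bar h\le C\Lambda^{\kappa'}n^{-1/(4\beta+d)},
\]
with $\kappa'$ depending only on $D$. Moreover $nh_*^{4\beta+d}\ge\Lambda$, so \eqref{eq:close} holds at all dyadic $h\in[h_*,1]$, and $h_*^{-\beta}\le n$. There are at most $2\Lambda$ such scales.

Translate $G$ and $G'$ so that the bounding boxes of their supports are centred at $0$, and translate the noises in the opposite way. This only changes constants. We shall prove that $d_H(\M_G,\M_{G'})\le C\bar h$, and that $W_1(G,G')\le C\Lambda^{3D+1}\bar h$ if $4\beta+d\ge2$.

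Let $K=D+\lceil\beta\rceil$, and let $T_a$ be the operator that multiplies $\tilde f$ by $a$. Thus $T_{q_j}f(x)=\E f(x+\varepsilon^{(j)})$. For any choice of $p_j\in\{q_j,q_j'\}$, \eqref{eq:os} gives $\|T_{1/p_j}\varphi\|_{h,D}\le Ch^{-\beta}\|\varphi\|_{h,K}$. So \eqref{eq:close} implies, for real Schwartz functions $\varphi_1,\varphi_2$,
\begin{equation}\label{eq:star}
\Big|\int T_{q_1/p_1}\varphi_1\otimes T_{q_2/p_2}\varphi_2\,dG-\int T_{q_1'/p_1}\varphi_1\otimes T_{q_2'/p_2}\varphi_2\,dG'\Big|\le C\eta_hh^d\|\varphi_1\|_{h,K}\|\varphi_2\|_{h,K}.
\end{equation}
Steps 1 to 3 are written for block $1$, with $a=q_1/q_1'$. They apply equally to block $2$.

\paragraph{Step 1: localization.}
Let $S$ be the tempered distribution with Fourier transform $a$. The norm dual to $\|\cdot\|_{h,K}$ is equivalent, on the Fourier side, to
\[
|e|_h=\Big(h^{d_1}\int|e(t)|^2(1+h\|t\|)^{-2K}dt\Big)^{1/2}.
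\]
By \eqref{eq:os}, $|a|_h\le Ch^{-\beta}\le Cn$. Let $s_k$ and $s_k'$ be the half-widths of $\M_G$ and $\M_{G'}$ along the $k$-th basis vector $e_k$ of block $1$.

For $u=\pm e_k$, let $y$ be the point given by (Hext)$_{1,L}$ for $G$. Let $\varphi_2=\phi_0((\cdot-y^{(2)})/h)$, with $\phi_0$ as in Lemma~\ref{l:slice}. Then $\int\varphi_2\,dG\ge ch^d$. Let $\nu_u$ be the law of $x^{(1)}-y^{(1)}$ under the normalized measure $\varphi_2\,dG$. It is supported in $B(0,Lh)$.

Use \eqref{eq:star} with $p_1=q_1'$, $p_2=q_2$ and $\varphi_1=\varphi(\cdot-y^{(1)})$. If $\varphi$ is supported in $\{u\cdot x>s_k'-s_k\}$, the integral against $G'$ vanishes. For such $\varphi$ we obtain
\[
|\langle S*\nu_u,\varphi\rangle|\le C\eta_h\|\varphi\|_{h,K}.
\]
Let $\nu_h$ be the convolution of the $2d_1$ measures $\nu_u$. It is supported in $B(0,C_1h)$, with $C_1=2d_1L$. By averaging translates, the same bound holds for $S*\nu_h$ whenever $\varphi$ is supported in one of the half-spaces $\{u\cdot x>s_k'-s_k+C_1h\}$.

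Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\chi(x)=\prod_{u=\pm e_k}\chi_0\Big(\frac{u\cdot x-s_k'+s_k}h-C_1\Big).
\]
By telescoping, $1-\chi$ is a sum of $2d_1$ functions, each supported in one of these half-spaces. These functions and $\chi$ are bounded multipliers for $\|\cdot\|_{h,K}$. Split $S*\nu_h$ accordingly and take Fourier transforms. Then repeat the argument with the two models exchanged. We get
\begin{equation}\label{eq:dec}
a\,\Phi_{\nu_h}=A_h+E_h,\qquad a^{-1}\Phi_{\nu'_h}=A'_h+E'_h,\qquad|E_h|_h+|E'_h|_h\le C\eta_h .
\end{equation}
Here $|A_h|_h+|A'_h|_h\le Cn$, and $A_h$, $A'_h$ are the Fourier transforms of real distributions supported respectively in
\[
\{x:\ |x_k|\le s_k'-s_k+Ch\ \ \forall k\}\qquad\text{and}\qquad\{x:\ |x_k|\le s_k-s_k'+Ch\ \ \forall k\}.
\]
If one of these boxes is empty, the corresponding function is zero. Otherwise, both boxes lie in $B(0,Ch)$.

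We shall use the following fact. If $A$ is the Fourier transform of a distribution supported in $B(0,Ch)$, then
\begin{equation}\label{eq:pw}
|A(z)|\le C|A|_h\quad\text{on the polydisc of radius }1/h .
\end{equation}
To see it, test the distribution against $e^{iz\cdot x}$ times a cutoff at scale $h$.

\paragraph{Step 2: one of $a$ and $1/a$ is almost constant.}
We claim that one of $A_h,A_h'$ is bounded by $2e$ on the polydisc of radius $4^{-J}/h$. This is clear if one of them is zero, so assume that both boxes are nonempty. Let
\[
M(r)=\log^+\Big(\tfrac12\sup\{|A_h(z)|:\ \max_k|z_k|\le r/h\}\Big),
\]
and define $M'(r)$ in the same way. By \eqref{eq:pw}, $M(1)$ and $M'(1)$ are at most $2\Lambda$.

For $\tau\le r\le1$, the quadratic means of $E_h$ and $E'_h$ on the cube $[-r/h,r/h]^{d_1}$ are at most $C\eta\tau^{-D/2}=C\Lambda^{-2}$. At every real point, $\min(|a|,|a|^{-1})\le1$. So \eqref{eq:dec} gives $\min(|A_h|,|A'_h|)\le2$ on half of this cube. One of the two functions is then at most $2$ on a quarter of it. By Lemma~\ref{l:prop}, for $\tau\le r\le1/4$,
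\[
M(r)M'(r)\le(1-\theta)\,M(4r)M'(4r).
\]
Iterating gives $M(4^{-J})M'(4^{-J})\le1$, which proves the claim.

By Cauchy's inequality, the bounded function is within $C\Lambda^{-2}$ of its value $\lambda_h\in\R$ at the origin, on the cube $I_h=[-\tau/h,\tau/h]^{d_1}$. On this cube, $\Phi_{\nu_h}$ and $\Phi_{\nu'_h}$ are $1+O(\tau)$. So there is a sign $\epsilon_h$ such that $a^{\epsilon_h}$ is within $C\Lambda^{-2}$ of $\lambda_h$ in quadratic mean on $I_h$.

\paragraph{Step 3: the constant is close to one.}
The moment condition gives $a=1+O(\tau)$ on $I_1$. Hence $\lambda_1=1+O(\Lambda^{-2})$. The cube $I_{2h}$ is a fixed fraction of $I_h$. It therefore contains a point where both $|a^{\epsilon_h}-\lambda_h|$ and $|a^{\epsilon_{2h}}-\lambda_{2h}|$ are at most $C\Lambda^{-2}$. As long as $\lambda_{2h}\in[1/2,2]$, this gives $|\log\lambda_h|\le|\log\lambda_{2h}|+C\Lambda^{-2}$. After at most $2\Lambda$ steps, $\lambda_{h_*}=1+O(1/\Lambda)$.

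Consequently we can choose $p_j\in\{q_j,q_j'\}$, for $j=1,2$, so that both $q_j/p_j$ and $q_j'/p_j$ are within $C/\Lambda$ of $1$ in quadratic mean on $[-1/\bar h,1/\bar h]^{d_j}$. We keep this choice.

\paragraph{Step 4: the supports.}
Fix real Schwartz functions $\psi_j$ with $\tilde\psi_j$ supported in $[-1,1]^{d_j}$. For $x\in\R^D$ and $r\ge h$, let $\varphi_j=\psi_j((\cdot-x^{(j)})/r)$. Suppose that $q_j/p_j$ and $q_j'/p_j$ are within $\xi\le C$ of constants $\lambda_j,\lambda_j'\in[1/2,2]$, in quadratic mean on $[-1/r,1/r]^{d_j}$. Plancherel's identity gives
\[
\|T_{q_j/p_j}\varphi_j-\lambda_j\varphi_j\|_{r,D}\le C\xi,
\]
and similarly with primes. Also $\|\varphi_j\|_{h,K}\le C(r/h)^{d_j/2}$. Combine \eqref{eq:star} at scale $h$ with \eqref{eq:schur} at scale $r$. With $\lambda=\lambda_1\lambda_2$ and $\lambda'=\lambda_1'\lambda_2'$, we get
\begin{equation}\label{eq:loc}
\Big|\int\varphi_1\otimes\varphi_2\;d(\lambda G-\lambda'G')\Big|\le C\big(\xi+\eta_h(r/h)^{D/2}\big)\,r^d .
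\end{equation}

Take $h=h_*$, $r=\bar h$ and $\lambda=\lambda'=1$. The right side is at most $C\bar h^d/\Lambda$. Choose $\psi_j\ge0$ with $\psi_j\ge1$ on the unit ball. If $x\in\M_G$, then $\int\varphi_1\otimes\varphi_2\,dG\ge\bar h^d/L$. Suppose that $x$ is at distance $R\bar h$ from $\M_{G'}$. At each point of $\M_{G'}$, one of $\varphi_1,\varphi_2$ is then at most $C/R$. The marginal bounds give $\int(\varphi_1+\varphi_2)\,dG'\le C\bar h^d$, so $\int\varphi_1\otimes\varphi_2\,dG'\le C\bar h^d/R$. Hence $R\le C$. By symmetry, $d_H(\M_G,\M_{G'})\le C\bar h$.

\paragraph{Step 5: the distributions.}
Assume $4\beta+d\ge2$, so that $\eta_h\le\eta h_*/h$. We first improve Step 3 at coarser scales. Consider block $1$, and say $\epsilon_{h_*}=1$; the other case is symmetric. Since $a$ is close to $1$ on most of $I_{h_*}$, \eqref{eq:dec} shows that neither $A_{h_*}$ nor $A'_{h_*}$ is zero. Thus $|s_k-s_k'|\le Ch_*$, and the boxes lie in $B(0,Ch)$ at every scale $h\ge h_*$.

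The function $R_h=A_h/\Phi_{\nu_h}$ is holomorphic on the polydisc of radius $c/h$. By \eqref{eq:dec},
\[
A_h\Phi_{\nu_{2h}}-A_{2h}\Phi_{\nu_h}=E_{2h}\Phi_{\nu_h}-E_h\Phi_{\nu_{2h}} .
\]
Apply \eqref{eq:pw} to the left side, and then Cauchy's inequality. On a polydisc of radius $c/h$ we obtain
\[
|R_h-R_{2h}|\le C\eta_h,\qquad\|\nabla(R_h-R_{2h})\|\le Ch\eta_h\le C\eta h_* .
\]
Step 2 gives $\|\nabla R_{h_*}\|\le C\bar h$ on $I_{h_*}$. Sum over the scales. For dyadic $h\in[\bar h,1]$, we find $R_h(0)=1+O(1/\Lambda)$ and $\|\nabla R_h\|\le C\bar h$ on $[-c/h,c/h]^{d_1}$. Since $a=R_h+E_h/\Phi_{\nu_h}$, the function $a$ is within $C\bar h/h$ of $R_h(0)$ in quadratic mean on that cube. So \eqref{eq:loc} holds with $r=h/c$ and $\xi=C\bar h/r$. We may take $c$ dyadic.

Choose an even $\psi=\psi_1\otimes\psi_2$ whose Fourier transform equals $1$ on $[-1/2,1/2]^D$, and such that $|\psi(x)|\le Ce^{-\|x\|^{1/2}}$. A product of Gevrey cutoffs provides one. Let $\psi^r=r^{-D}\psi(\cdot/r)$. Then \eqref{eq:loc} reads
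\[
\|\psi^r*(\lambda G-\lambda'G')\|_\infty\le C(\bar h/r)\,r^{d-D}.
\]
The $\Lambda^3r$-neighbourhood of $\M_G\cup\M_{G'}$ has volume at most $C\Lambda^{3D}r^{D-d}$. Outside it, the $L^1$ norm of this function is at most $C/n$. The total $L^1$ norm is thus at most $C\Lambda^{3D}\bar h/r$. Integrating gives the same bound for $|\lambda-\lambda'|$. Therefore
\begin{equation}\label{eq:L1}
\|\psi^r*(G-G')\|_1\le C\Lambda^{3D}\bar h/r
\end{equation}
for all dyadic $r$ in an interval $[r_0,r_1]$, where $r_0$ is of order $\bar h$ and $r_1$ is of order $1$.

Let $f$ be $1$-Lipschitz and bounded by $C$, which suffices to compute $W_1$. Put $f_r=\psi^r*f$ and write
\[
f=(f-f_{2r_0})+\sum_{r_0\le r\le r_1}(f_{2r}-f_{4r})+f_{4r_1}.
\]
The first term is bounded by $C\bar h$. The term $f_{2r}-f_{4r}$ is bounded by $Cr$ and is unchanged by convolution with $\psi^r$. The last term is bounded by $C$ and is unchanged by convolution with $\psi^{r_1}$. So \eqref{eq:L1} gives $W_1(G,G')\le C\Lambda^{3D+1}\bar h$. \qed

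\subsection{Proof of Corollary~\ref{cor:dim}}\label{p:dim}

Let $I_1,I_2$ be the two sets of coordinates, and $I=I_1\cup I_2$. Apply Theorem~\ref{th:sharp} to the coordinates in $I$, with blocks $I_1$ and $I_2$. For each $k\notin I$, apply it also with blocks $I_1\cup\{k\}$ and $I_2$. All block projections are bi-Lipschitz on $\M_G$, so the signals are in $\Rc(d,L)$ for $L$ large. The noises are in $\Qc((2d+2)\beta_0,L)$.

Centre the bounding boxes of $\M_G$ and of the estimates $\widehat\M_I$, $\widehat\M_{I\cup\{k\}}$. By the proof above, with probability $1-O(1/n)$ each estimate is within Hausdorff distance $\rho$ of the corresponding projection of $\M_G$, where $\rho$ has the announced order.

Complete each $p\in\widehat\M_I$ into a point of $\R^D$ as follows. Its $k$-th coordinate is that of a point of $\widehat\M_{I\cup\{k\}}$ whose $I$-part is nearest to $p$. Let $x\in\M_G$ satisfy $\|x_I-p\|\le\rho$. The chosen point is within $\rho$ of the projection of some $x'\in\M_G$ with $\|x'_I-x_I\|\le4\rho$. Hence $\|x'-x\|\le C\rho$, and the completed point is within $C\rho$ of $x$. The set of completed points is thus within Hausdorff distance $C\rho$ of $\M_G$. \qed

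\subsection{Proof of Theorem~\ref{th:sharplow}}\label{p:sharplow}

Fix a large integer $N>\beta$, on which the constants may depend. Let $s>0$ be small, and put $\sigma=s^{1-\beta/N}$.

\paragraph{The signals.}
Identify $\R^d$ with the first $d$ coordinates of each block. Let $\mu$ be the image of Lebesgue measure on $[0,1]^d$ under $x\mapsto(x,x)$. Let $(x_a)$ be a grid of mesh $20Ns$ in $[1/4,3/4]^d$, which has of order $s^{-d}$ points. Let $\mu_a$ be the part of $\mu$ corresponding to $x_a+[0,s]^d$. Define
\[
\pi_1=\sum_{l=0}^N(-1)^l\binom Nl\delta_{3sl\,e_1},\qquad\pi_2=\sum_{l=0}^N(-1)^l\binom Nl\delta_{3s(l+N+1)e_1}.
\]
Let $\pi^+$ and $\pi^-$ be the positive and negative parts of $\pi_1\otimes\pi_2$. They have the same mass and the same first moments. For a family of signs $\xi=(\xi_a)$, let $G_\xi$ be the probability measure proportional to
\[
\mu+\sum_a\mu_a*\pi^{\xi_a}.
\]
The normalizing constant is of order $1$ and does not depend on $\xi$.

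Each $\mu_a*\pi^\pm$ consists of weighted translates of $\mu_a$. All these translates are at distance at least $2s$ from each other and from the diagonal, and at distance at most $Cs$ from the diagonal. So $G_\xi$ is standard of dimension $d$. Its block marginals have bounded densities on $[0,1]^d$. Condition (Hext)$_{1,L}$ holds at the points $(v,v)$, $v\in\{0,1\}^d$, because the translates stay away from them in both blocks. Thus $G_\xi\in\Rc(d,L)$ for $L\ge L_0(N)$.

All the supports have the same bounding box, so $H\ge cd_H$ between them. All the $G_\xi$ have the same mean, so $W\ge W_1/2$ between them. It follows that, for $\xi\ne\xi'$,
\begin{equation}\label{eq:sep}
H(\M_{G_\xi},\M_{G_{\xi'}})\ge cs,\qquad W(G_\xi,G_{\xi'})\ge cs^{d+1}\,\#\{a:\xi_a\ne\xi'_a\}.
\end{equation}

\paragraph{The noise.}
On $\R^{d_j}$, let $p$ be the density proportional to $(1+\|x\|^2)^{-D}$. It is a scale mixture of Gaussian densities, so $\Phi_p>0$. Let $k$ be a compactly supported density such that $\Phi_k$ is positive and comparable to $(1+\|t\|)^{-\beta}$. One is obtained by multiplying the density with characteristic function $(1+\|t\|^2)^{-\beta/2}$ by $\phi_0*\phi_0$, with $\phi_0$ even, and normalizing. Denote by $p_\sigma,k_\sigma$ the densities rescaled by $\sigma$. Give $\varepsilon^{(j)}$ the density
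\[
Q_j=(1-\sigma^\beta)\,p_\sigma+\sigma^\beta k_\sigma .
\]
Then $q_j(t)\ge c$ for $\sigma\|t\|\le1$, and $q_j(t)\ge c\|t\|^{-\beta}$ otherwise. So $Q\in\Qc(\beta,L)$ for $L$ large.

\paragraph{The divergence.}
Let $\xi$ and $\xi'$ differ only at $a$. We have $p(x+v)\ge cp(x)$ for $\|v\|\le C$. The diagonal has mass at least $c\sigma^d$ within distance $\sigma$ of $(x_a,x_a)$. So the density of $G_\xi*Q$ is at least $c\sigma^d(p_\sigma\otimes p_\sigma)(\cdot-(x_a,x_a))$. Since $\mu_a$ has mass $s^d$, Jensen's inequality gives
\[
\chi^2(G_{\xi'}*Q,\,G_\xi*Q)\le Cs^{2d}\sigma^{-d}\prod_{j=1}^2\int\frac{(\pi_j*Q_j)^2}{p_\sigma}.
\]
Convolution with $\pi_j$ is a finite difference of order $N$, and the derivatives of $p$ are bounded by $Cp$. Hence $|\pi_j*p_\sigma|\le C(s/\sigma)^Np_\sigma=Cs^\beta p_\sigma$.

The function $\sigma^\beta\pi_j*k_\sigma$ is supported in $B(0,C\sigma)$, where $p_\sigma\ge c\sigma^{-d_j}$. Its Fourier transform is bounded by
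\[
C\min\big(1,(s\|t\|)^N\big)\|t\|^{-\beta}\le Cs^\beta(1+s\|t\|)^{-\beta}.
\]
As $2\beta>d_j$, its squared $L^2$ norm is at most $Cs^{2\beta-d_j}$. The $j$-th integral above is thus at most $Cs^{2\beta}(\sigma/s)^{d_j}$, and
\[
\chi^2\le Cs^{4\beta+d}(\sigma/s)^D=Cs^{4\beta+d-D\beta/N}.
\]
Take $s=cn^{-1/(4\beta+d-D\beta/N)}$ with $c$ small. The laws of the two samples are then within $1/2$ in total variation. By \eqref{eq:sep}, Le Cam's bound for $H$ and Assouad's lemma for $W$ \cite{Yu97} give risks of at least $cs$. Choose $N$ large in terms of $\delta$. \qed

\subsection{Proofs of Theorem~\ref{th:geo} and Proposition~\ref{pr:gen}}\label{p:geo}

\paragraph{Theorem~\ref{th:geo}(i).}
Apply Lemma~\ref{l:slice} at the maximizer given by (Hext), with $r=(2LT)^{-1/\alpha}$. There $\lambda\ge cr^d$.

\paragraph{Theorem~\ref{th:geo}(ii).}
Fix $j$, and let $y$ maximize a coordinate of another block. By uniqueness and nondegeneracy, $\|x-y\|^2\le C\|x^{(-j)}-y^{(-j)}\|$ on $\M_G$. So Lemma~\ref{l:slice} applies with $r=cT^{-2}$. For any fixed $A$, it gives an admissible value $T^{-C}$ when $|\Im\zeta|\le A\log T$.

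For the other $\zeta$ we take $s=0$. We may assume that $z=i\zeta$ satisfies $\Re z>A\log T$. Let $\ell(x)=\max_{x'\in\M_G}u\cdot(x'-x)^{(j)}$. Then
\[
|\Phi_G(\zeta u,0)|/\Gamma_G(\zeta u)=\Big|\int e^{-z\ell}\,dG\Big| .
\]
Insert a smooth cutoff around the maximizer. The outer part is $O(e^{-c\Re z})$. For a manifold of dimension $d$, Morse coordinates turn the inner part into
\[
\int e^{-z\|\xi\|^2}f(\xi)\,d\xi=\Big(\frac\pi z\Big)^{d/2}\int e^{-\|t\|^2/(4z)}\tilde f(t)\,dt=\Big(\frac\pi z\Big)^{d/2}\big(f(0)+O(1/|z|)\big),
\]
where $f$ is smooth with compact support and $f(0)\ge c$. For a domain, use coordinates in which $\ell=\|\xi\|^2+\xi_D$, with $\xi\in\R^{D-1}$ and $\xi_D\ge0$. Integration by parts in $\xi_D$ gives the same formula with $d=D-1$ and an extra factor $1/z$. The constants are uniform in $u$, by the Morse lemma with parameters and compactness of the sphere. For $A$ large, the integral is thus at least $cT^{-D}-CT^{-cA}\ge T^{-C}$ in modulus. \qed

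\paragraph{Proposition~\ref{pr:gen}(a).}
For almost every unit vector $v$, the function $v\cdot x$ is a Morse function on the manifold, or on the boundary of the domain, by Sard's theorem. It has a unique maximizer whenever the support function of $\M_G$ is differentiable at $v$, which also holds almost everywhere. Only the $2D$ signed rows of the rotation are involved, and each is uniformly distributed under Haar measure.

\paragraph{Proposition~\ref{pr:gen}(b).}
Let $A$ have independent standard Gaussian entries. Let $A_{-j}$ consist of its $k=D-d_j$ rows outside block $j$. Let $Z$ be a bounded set covered by $C\rho^{-e}$ balls of radius $\rho$ for all $\rho\le1$, where $e<k$. Fix $\alpha<1-e/k$ and $R>0$. A union bound over the centres gives
\[
\mathbb P\big(\|A\|_{\rm op}\le R,\ \ \exists z\in Z:\ \|z\|\ge2\rho^\alpha,\ \|A_{-j}z\|\le\rho\big)\le C\rho^{(1-\alpha)k-e}.
\]
This is summable over dyadic $\rho$. By the Borel--Cantelli lemma, almost surely $\|z\|\le C_A\|A_{-j}z\|^\alpha$ on $Z$.

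If $2d<k$, take $Z=\M_G-\M_G$ and $e=2d$. If $d_j=1$, condition on the row of block $j$. Then take $Z=\M_G-y$ and $e=d$, where $y$ maximizes or minimizes the corresponding linear form on $\M_G$. In both cases $AX$ satisfies (Hext) for block $j$. It is also standard of dimension $d$, as a Lipschitz image of $X$. \qed

\end{document}
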